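\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\Fl}{{\bf F}_{\ell}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vs}{\vspace{5mm}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\Large\sc On Mordell--Weil groups over function fields\\ of higher dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vs

\noindent {\bf 0.\ Introduction.}
\vs

\noindent (0.1) Let $\Fq$ be a finite field of characteristic $p$ and let $k$ be an algebraic closure of it. Fix a smooth, geometrically irreducible projective variety $V\subseteq\PP^N$ over $\Fq$, of dimension $m\ge 2$, and put $K=k(V)$. For $d\ge1$, a tuple $a=(a_1,a_2,a_3,a_4,a_6)$ with $a_j\in H^0(V,\cO(jd))$ gives a Weierstrass polynomial
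\[
F=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6 .
\]
It defines a hypersurface $W_a$ in the $\PP^2$-bundle over $V$ which completes the total space of $\cO(2d)\oplus\cO(3d)$. This hypersurface is smooth along its section at infinity. Let $\cE_d$ be the set of tuples whose discriminant $\Delta$ is not zero. For $a\in\cE_d$ the generic fiber of $W_a\to V$ is an elliptic curve $E_a$ over $\Fq(V)$, and every elliptic curve over this field arises in this way.

The problem is to find the distribution of the rank of $E_a$ when $q$ is fixed and $d\to\infty$. Over the function field of a curve, ranks $0$ and $1$ are each expected to have density $1/2$. We do not treat that case.
\vs

\noindent (0.2) For $m\ge2$, the following is proved in \cite{Kl}:
\vs

\noindent {\bf Theorem} (Kloosterman): {\it The elliptic curves over $\Fq(V)$ of rank $0$ have density $1$ if $m\ge3$. If $m=2$, they have lower density at least $\zeta_V(3)^{-1}$.}
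\vs

\noindent Here $\zeta_V(3)^{-1}$ is the density of the equations for which $W_a$ is smooth. Kloosterman observes that this bound is unlikely to be sharp, and leaves the case of surfaces open. The obstacle is that a positive proportion of the threefolds $W_a$ are singular, with singularities of every degree of complexity.

The same obstacle appears for hypersurfaces $X\subseteq\PP^n$. One says that $X$ has {\it defect} if $b_i(X)\ne b_i(\PP^n)$ for some $i$ with $n\le i\le 2n-2$. Lindner \cite{Li2} shows that in characteristic $0$ a hypersurface of degree $d$ with defect has Tjurina number at least $(d-n+1)/(n^2+n+1)$. In odd characteristic he obtains a linear bound when all singularities are ordinary multiple points or of type $A_r$. He deduces that for odd $q$ the hypersurfaces without defect have lower density at least $\prod_{i=3}^{n+2}(1-q^{-i})$. He conjectures that defect forces many singularities in every characteristic and for every type of singularity, and he expects the density to be $1$.
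\vs

\noindent (0.3) We answer these questions in all characteristics, for $\ell$-adic cohomology in the case of defect. Some terminology is needed first.
\vs

\noindent {\it Definition:} Let $F$ be a section of a line bundle on a smooth variety. Its {\it Tjurina ideal} is the ideal sheaf generated locally by $F$ and its partial derivatives. The {\it Tjurina number} $\tau(F)$ is the colength of this ideal, and is infinite if the singularities of $F=0$ are not isolated.

Given finite sets indexed by $d$, we say that {\it almost all} of their elements have a property if the proportion of exceptions is
\[
O\bigl(\exp(-c\,d^{1/(m+1)})\bigr)
\]
for some $c>0$. Constants may depend on all the data which stay fixed as $d$ grows.
\vs

\noindent The following fact will be used in each application.
\vs

\noindent {\bf Lemma:} {\it Let $Y\subseteq\PP^N$ be a projective variety over an algebraically closed field, and let $J\subseteq\cO_Y$ be an ideal of finite colength $\lambda$, with zero set $\Sigma$. If $D>3\lambda$, the sections of $J^3(D)$ have base locus $\Sigma$ and define an injective map on $Y-\Sigma$.}
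\vs

\noindent Indeed, a subscheme of length $\lambda$ imposes independent conditions on forms of degree $\lambda-1$ (\cite[Lemma 2.1]{Po}). Its ideal in $\PP^N$ is therefore $\lambda$-regular, and $J(\lambda)$ is generated by global sections. It suffices to multiply cubes of these sections by forms of degree $D-3\lambda$.
\vs

\noindent (0.4) {\bf Theorem:} {\it Let $V$ be as in (0.1).
\begin{enumerate}
\item $E_a(K)=0$ for almost all $a\in\cE_d$.
\item For every $s>0$, the average of $(\rk E_a(K))^s$ over $\cE_d$ is $O(\exp(-c\,d^{1/(m+1)}))$ for some $c>0$. In particular, the average rank of the elliptic curves over $\Fq(V)$ is zero.
\end{enumerate}
Both statements remain true if only $a_4,a_6$ vary (for $p\neq2$) or only $a_3,a_6$ vary (for $p=2$), uniformly in the other coefficients.}
\vs

\noindent The last assertion covers the normal forms used in \cite{Kl}. That paper counts minimal equations of all heights up to $d$. This does not affect the density, since we will see that almost all $W_a$ have isolated singularities and so are minimal.

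The method also applies to the twists of a fixed abelian variety. Let $e\ge2$ be prime to $p$, and let $X_0$ be a linear form which is not zero on $V$. For a non-zero $f\in H^0(V,\cO(ed))$, put $K_f=K\bigl((f/X_0^{ed})^{1/e}\bigr)$.
\vs

\noindent (0.5) {\bf Theorem:} {\it Let $A$ be any abelian variety over $\Fq(V)$. Then $\rk A(K_f)=\rk A(K)$ for almost all $f\in H^0(V,\cO(ed))$. In particular, if $p\ne2$, almost all quadratic twists of $A$ have rank $0$.}
\vs

\noindent (0.6) {\bf Theorem:} {\it Let $Y\subseteq\PP^N$ be a smooth irreducible projective variety of dimension $n\ge2$ over an algebraically closed field. Let $\ell$ be a prime invertible in that field, and let $\Lambda$ be $\Fl$, ${\bf Z}_\ell$ or ${\bf Q}_\ell$. Let $U\subseteq Y$ be an open set whose complement is cut out by forms of degree $d_0\ge0$. Let $X$ be the divisor of a non-zero $f\in H^0(Y,\cO(d))$.
\begin{enumerate}
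\item If $3\tau(f)+d_0<d$, the restriction $H^i(U,\Lambda)\to H^i(U\cap X^{\rm reg},\Lambda)$ is bijective for $i\le n-2$.
\item If $Y=\PP^n$ and $X$ has defect, then $\tau(f)\ge d/3$.
\item If $Y=V_k$, the inequality in i) holds for almost all $f\in H^0(V,\cO(d))$. In particular, for every $q$, the hypersurfaces in $\PP^n$ over $\Fq$ without defect have density $1$.
\end{enumerate}}
\vs

\noindent (0.7) {\it Examples:}

\noindent a) {\it The projective plane:} For $V=\PP^2$ the bound in (0.2) is $(1-q^{-1})(1-q^{-2})(1-q^{-3})$, which equals $21/64$ for $q=2$. By (0.4), almost all Weierstrass equations over ${\bf F}_2(s,t)$ have no solution $(x,y)$ at all, even with $x,y\in\overline{\bf F}_2(s,t)$.

\noindent b) {\it Curves as base:} We will show in (3.1) that $E_a(K)=0$ as soon as the singular scheme of $W_a$ is small. This fails for $m=1$. For $V=\PP^1$ and $d=1$, a smooth $W_a$ is a rational elliptic surface with irreducible fibers, and its Mordell--Weil rank over $k$ is $8$.
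\vs

\noindent The bound in (0.6) ii) is linear in $d$, and so is the one in (3.1). We do not prove the quadratic bound for elliptic threefolds which is suggested in \cite{Kl}. A density one theorem for irreducibility of hypersurface sections is proved by Charles and Poonen \cite{CP}, and (0.6) is an analogue for higher cohomology.

The proofs have a geometric part and a counting part. In section 1 we move a hypersurface to general position without changing its singularities, using a lemma of Tougeron \cite{To}. Transporting cohomology along a family which is constant locally for the \'etale topology is a method of Deligne \cite[(3.7)]{De}, applied with a fixed singular locus by Garc\'{\i}a L\'opez \cite[(1.2)]{Ga}. The cube of the Jacobian ideal also occurs in the de Rham computations of \cite{Li2}. In section 2 we bound the length of the singular scheme, using Poonen's decoupling of derivatives \cite{Po}. This length was studied in \cite[\S5]{Li1}, but we need an explicit tail estimate which applies to Weierstrass equations as well. Section 3 combines the two parts.
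\vs

\noindent {\bf 1.\ Reduction to the case of a general hypersurface.}
\vs

\noindent In this section $k$ may be any algebraically closed field. Cohomology has coefficients in $\Fl$, with $\ell$ invertible in $k$.
\vs

\noindent (1.1) {\bf Proposition:} {\it Let $P$ be a smooth irreducible projective variety of dimension $n$. Let $F$ be a non-zero section of a line bundle ${\cal L}$ on $P$, with zero scheme $X$ and Tjurina ideal $I$. Let $\cG\subseteq H^0(P,I^3\otimes{\cal L})$ be a linear subspace with base locus $B$. Assume that the map defined by $\cG$ on $P^\circ=P-B$ is quasi-finite. Then $X^\circ=X-B$ is smooth, and
\[
H^i(P^\circ)\longrightarrow H^i(X^\circ)
\]
is bijective for $i<n-1$ and injective for $i=n-1$.}
\vs

\noindent The singularities of $X$ need not be isolated. Let $\Sigma$ be the zero set of $I$. It is contained in $B$, so $X^\circ$ is smooth. Choose a basis $G_1,\dots,G_M$ of $\cG$ and put $G=\sum s_jG_j$, where $s_1,\dots,s_M$ are the coordinates of ${\bf A}={\bf A}^M$. Let $\cX\subseteq P\times{\bf A}$ be the hypersurface $F+G=0$, with fibers $X_s$. Thus $X_0=X$.
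\vs

\noindent (1.2) {\bf Lemma:} {\it Let $(x,s)$ be a closed point of $\Sigma\times{\bf A}$.
\begin{enumerate}
\item Near $(x,s)$, the function $F+G$ and its derivatives along $P$ generate the ideal $I\cO_{P\times{\bf A}}$.
\item The ${\bf A}$-schemes $\cX$ and $X\times{\bf A}$ have a common \'etale neighborhood of $(x,s)$.
\end{enumerate}}

\noindent {\it Proof:} Both $G$ and its derivatives along $P$ lie in $I^2\cO_{P\times{\bf A}}$, so i) follows from Nakayama's lemma.

For ii), let $R=k[[u,\sigma]]$ be the completed local ring of $P\times{\bf A}$. Here $u=(u_1,\dots,u_n)$ are parameters at $x$ and $\sigma$ are parameters at $s$. Put $\fm=(u)R$ and $F_i=\partial F/\partial u_i$. Since $G\in I^3R$ and $IR\subseteq\fm$, we can write
\[
F+G=(1+\alpha)\Bigl(F+\sum_{i,j}c_{ij}F_iF_j\Bigr),\qquad \alpha,\,c_{ij}\in\fm .
\]
In any characteristic there is an expansion
\[
F(u+\xi)=F(u)+\sum_iF_i\xi_i+\sum_{a,b}\xi_a\xi_b\,B_{ab}(u,\xi)
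\]
with power series $B_{ab}$. Substituting $\xi_i=\sum_j\eta_{ij}F_j$ gives
\[
F(u+\xi)=F+\sum_{i,j}F_iF_j\Bigl(\eta_{ij}+\sum_{a,b}\eta_{ai}\eta_{bj}B_{ab}(u,\xi)\Bigr).
\]
The term in parentheses is $\eta_{ij}$ plus terms of order at least two in $\eta$. By successive approximation we find $\eta_{ij}\in\fm$ for which it equals $c_{ij}$ for all $i,j$. Then $\xi_i\in\fm^2$, so $u\mapsto u+\xi$ is an automorphism of $R$ over $k[[\sigma]]$. It carries the ideal $(F)$ to $(F+G)$.

The completed local rings of the two schemes are therefore isomorphic over $k[[\sigma]]$. By Artin's approximation theorem \cite[(2.6)]{Ar}, they have a common \'etale neighborhood. $\Box$
\vs

\noindent (1.3) Consider the closed subset of $P\times{\bf A}$ where $F+G$ and its derivatives along $P$ vanish. By (1.2) i), it is the disjoint union of $\Sigma\times{\bf A}$ and another closed set. The image of the latter in ${\bf A}$ is closed and does not contain $0$. Let $S$ be the complement of this image. It is a connected open neighborhood of $0$.

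The map $\rho:\cX_S\to S$ is proper, and it is smooth outside $\Sigma\times S$. Along $\Sigma\times S$ it is locally acyclic for $\Fl$, by (1.2) ii) and because a constant family is locally acyclic (\cite[Th.\ finitude, (2.16)]{SGA}). Hence the sheaves $R^j\rho_*\Fl$ are locally constant (\cite[Th.\ finitude, Appendice, (2.4)]{SGA}).

As $G$ vanishes on $B$, the part of $\cX_S$ over $B$ is the constant family $(X\cap B)\times S$, up to nilpotents. Let $\rho^\circ:\cX^\circ\to S$ be its complement. The long exact sequence for compact supports shows that the sheaves $R^j\rho^\circ_!\Fl$ are locally constant too.

Now $\cX^\circ$ is a divisor in $P^\circ\times S$ which is smooth over $S$. There is thus a Gysin morphism
\[
R^j\rho^\circ_!\Fl\longrightarrow H_c^{j+2}(P^\circ,\Fl(1))_S ,
\]
where the right hand side is a constant sheaf. Its stalk at $s$ is Poincar\'e dual to the restriction map $H^i(P^\circ)\to H^i(X_s^\circ)$, with $i=2n-2-j$. The kernel and cokernel of a morphism of locally constant sheaves are locally constant. So the conclusion of (1.1) holds for $s=0$ if it holds for one closed point $s\in S$.
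\vs

\noindent (1.4) For general $s$ the conclusion is Deligne's weak Lefschetz theorem (cf.\ \cite[\S3.4]{Ka1}). We recall the argument, since we need it with finite coefficients.

The map $\varphi=(F:G_1:\dots:G_M):P^\circ\to\PP^M$ is quasi-finite. Hence the complex $C=R\varphi_*\Fl[n]$ lies in perverse degrees $\ge0$ (\cite[(2.2.5)]{BBD}). We have $X_s^\circ=\varphi^{-1}(H_s)$, where the hyperplanes $H_s$ fill a dense open subset of the dual projective space.

The universal hyperplane is smooth over $\PP^M$. Apply smooth base change to it, and then the generic base change theorem \cite[Th.\ finitude, (1.9)]{SGA} over the dual space. It follows that $R\varphi_*\Fl$ commutes with restriction to $H_s$ for general $s$. For such $s$ we get an exact sequence
\[
H_c^{i-n}(\PP^M-H_s,C)\to H^i(P^\circ)\to H^i(X_s^\circ)\to H_c^{i+1-n}(\PP^M-H_s,C).
\]
Since $\PP^M-H_s$ is affine, the groups $H^j_c(\PP^M-H_s,C)$ vanish for $j<0$ by Artin's theorem (\cite[(4.1.2)]{BBD}). This proves (1.1). $\Box$
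\vs

\noindent {\bf 2.\ The length of the singular scheme.}
\vs

\noindent (2.1) Cover $V$ by finitely many non-empty affine charts $V_0$ of the following kind. After renumbering the homogeneous coordinates, $V_0$ is the part of $V$ where $X_0\neq0$ and a certain polynomial $\beta$ in the $t_i=X_i/X_0$ is non-zero, and $dt_1,\dots,dt_m$ is a basis of $\Omega^1_{V_0}$. Let $\partial_1,\dots,\partial_m$ be the dual derivations.

A function on $V_0$ has {\it degree} $\le D$ if it is a polynomial of degree $\le D$ in $t_1,\dots,t_N,1/\beta$. Each $\partial_i$ raises degrees by at most a constant. We trivialize $\cO(1)$ on $V_0$ by $X_0$. For large $D$, sections of $\cO(D)$ then become functions of degree $\le D$.

Let $S_r$ be the space of polynomials in $t_1,\dots,t_N$ over $\Fq$ of degree $\le r$. For a closed point $x$ put $q_x=q^{\deg x}$.
\vs

\noindent (2.2) {\bf Proposition:} {\it Fix $C_0>0$ and $\epsilon>0$. Let $P_0,\dots,P_m\in\cO(V_0)[T]$ be monic polynomials of degree between $1$ and $4$, whose coefficients have degree $\le C_0r$. Choose $g_0,\dots,g_m\in S_r$ uniformly and independently. Let $Z\subseteq V_0$ be the subscheme defined by the functions
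\[
Q_i=P_i(g_i^p),\qquad 0\le i\le m .
\]
Then $Z$ is finite of length $\le\epsilon r$, except with probability $O(\exp(-c\,r^{1/(m+1)}))$. The constants depend only on $V_0$, $C_0$ and $\epsilon$.}
\vs

\noindent {\it Proof:} Let $\Gamma\subseteq V_0$ be an integral closed subscheme. In its function field the equation $P_i(g^p)=0$ has at most $4$ solutions $g$. So if the image of $S_r$ in this field has at least $q^b$ elements, then $Q_i$ vanishes on $\Gamma$ with probability at most $4q^{-b}$. If $\dim\Gamma>0$, some $t_j$ is transcendental on $\Gamma$, and we may take $b=r+1$. If $\Gamma$ is a closed point $x$, we may take $b=\min(\deg x,r+1)$ (\cite[Lemma 2.5]{Po}).

Fix an integer $\delta\ge1$ and put $R=(m+1)\delta$. We assume $R\le r$.

\begin{enumerate}
\item {\it Points of large degree.} Let $Z_j$ be defined by $Q_0,\dots,Q_{j-1}$, with $Z_0=V_0$. By B\'ezout's inequality it has $O(r^j)$ irreducible components, and it is independent of $g_j$. For $j<m$, the probability that $Q_j$ vanishes on a component of positive dimension is $O(r^jq^{-r})$. If this never happens, $Z_m$ is a finite set of $O(r^m)$ closed points. The probability that $Q_m$ vanishes at one of them of degree $>\delta$ is $O(r^mq^{-\delta})$.

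Thus, except with probability $O(r^mq^{-\delta})$, the scheme $Z$ is finite and all its points have degree $\le\delta$.

\item {\it The number of points.} Suppose that all points of $Z$ have degree $\le\delta$ and that their degrees add up to more than $\delta$. Then $Z$ contains a set $\Phi$ of closed points whose total degree lies in $(\delta,2\delta]$. For a given such $\Phi$, the space $S_r$ maps onto the product of the residue fields, because $r\ge2\delta$. So $\Phi\subseteq Z$ with probability at most $\prod_{x\in\Phi}(4/q_x)^{m+1}$. The sum over all $\Phi$ is at most
\[
q^{-\delta/2}\prod_{x\in V_0}\bigl(1+4^{m+1}q_x^{-m-1/2}\bigr)=O(q^{-\delta/2}),
\]
the product being convergent since $\dim V_0=m$.

\item {\it The length at a point.} Fix $x\in V_0(k)$ and put $u_i=t_i-t_i(x)$. The completed local ring at $x$ is $\widehat\cO=k[[u_1,\dots,u_m]]$. Put
\[
M_j=\dim_k\widehat\cO/(Q_1,\dots,Q_j,u_{j+1},\dots,u_m).
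\]
Then $M_0=1$, and $M_m$ bounds the length of $Z_k$ at $x$. We claim that, given $g_1,\dots,g_j$ with $M_j$ finite,
\[
\operatorname{Prob}\,(M_{j+1}>4pR\,M_j)\le 4M_j\,q^{-R}.
\]
If $M_j=0$ then $M_{j+1}=0$. Otherwise
\[
D=\widehat\cO/(Q_1,\dots,Q_j,u_{j+2},\dots,u_m)
\]
is a Cohen--Macaulay ring of dimension one. Let $\gamma$ run over its branches, with multiplicities $n_\gamma$ and normalized valuations $v_\gamma$. Then $\dim_kD/hD=\sum n_\gamma v_\gamma(h)$ for every $h\in D$ (\cite[A.2, A.3]{Fu}). Taking $h=u_{j+1}$ gives $M_j$, so there are at most $M_j$ branches. Taking $h=Q_{j+1}$ gives $M_{j+1}$.

So if $M_{j+1}>4pRM_j$, then $v_\gamma(Q_{j+1})>4pR\,v_\gamma(u_{j+1})$ for some $\gamma$. Extend $v_\gamma$ to an algebraic closure of its field, and write $P_{j+1}(T)=\prod(T-\alpha^p)$ there. For one of the at most $4$ elements $\alpha$ we must have
\[
v_\gamma(g_{j+1}-\alpha)>R\,v_\gamma(u_{j+1}).
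\]
A non-zero polynomial in $t_{j+1}$ of degree $<R$ has valuation less than $R\,v_\gamma(u_{j+1})$. Such a polynomial cannot be the difference of two solutions $g_{j+1}$ of this inequality. For given $\gamma$ and $\alpha$, the inequality thus has probability at most $q^{-R}$. This proves the claim.

By induction, $M_m\le(4pR)^m$ except with probability $O(R^mq^{-R})$. There are $O(q^{m\delta})$ points $x\in V_0(k)$ of degree $\le\delta$. So the bound holds at all of them except with probability $O(\delta^mq^{-\delta})$.
\end{enumerate}

\noindent Outside the three exceptional events, $Z$ has length at most $\delta\,(4p(m+1)\delta)^m$. It remains to take $\delta=\lfloor c'r^{1/(m+1)}\rfloor$ with $c'>0$ small. $\Box$
\vs

\noindent In the next two proofs we use the operator $\theta=1-\sum_{i=1}^mt_i\partial_i$. It satisfies $\theta(g^p)=g^p$ and $\theta(t_ig^p)=0$ for $1\le i\le m$.
\vs

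\noindent (2.3) {\bf Corollary:} {\it For every $\epsilon>0$, almost all $f\in H^0(V,\cO(d))$ satisfy $\tau(f)\le\epsilon d$.}
\vs

\noindent {\it Proof:} It is enough to treat one chart. Put $r=\lfloor(d-1)/p\rfloor$. Choose a section $f^0$ and polynomials $g_0,\dots,g_m\in S_r$ uniformly and independently. Then
\[
f=f^0+g_0^p+\sum_{i=1}^mt_ig_i^p
\]
is uniformly distributed. Its Tjurina ideal on $V_0$ is generated by $\theta f=\theta f^0+g_0^p$ and the functions $\partial_if=\partial_if^0+g_i^p$. For each fixed $f^0$ we may apply (2.2), with polynomials $P_i$ of degree one. $\Box$
\vs

\noindent For a Weierstrass equation, let $I$ be the Tjurina ideal of $W_a$. Let $J\subseteq\cO_V$ be the ideal of functions whose pull-back lies in $I$, and let $\lambda(a)$ be its colength. Put $j_0=4$ if $p\ne2$, and $j_0=3$ if $p=2$.
\vs

\noindent (2.4) {\bf Corollary:} {\it Fix the coefficients other than $a_{j_0}$ and $a_6$. Then $\lambda(a)<d$ for almost all pairs $(a_{j_0},a_6)$, uniformly in the fixed coefficients.}
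\vs

\noindent {\it Proof:} We work on one chart and put $r=\lfloor d/p\rfloor$. As before, we may write
\[
a_{j_0}=a_{j_0}^0+g_0^p,\qquad a_6=a_6^0+\sum_{i=1}^mt_ig_i^p ,
\]
and fix $a_{j_0}^0$ and $a_6^0$. Let $F^0$ be the Weierstrass polynomial obtained when all $g_i$ are zero. Put $w=-x$ if $p\neq2$, and $w=y$ if $p=2$. Then $F=F^0+g_0^pw-\sum t_ig_i^p$. So on $V_0\times{\bf A}^2$ the ideal $I$ contains
\[
\theta F^0+g_0^pw,\qquad F^0_x+g_0^pw_x,\qquad F^0_y+g_0^pw_y,\qquad \partial_iF^0-g_i^p .
\]
Consider the ring
\[
{\cal R}=\cO(V_0)[x,y,T]\,/\,(\theta F^0+Tw,\ F^0_x+Tw_x,\ F^0_y+Tw_y),
\]
which does not depend on the $g_i$. Give $x,y,T$ the weights $2,3,j_0$. The parts of highest weight of the three relations are
\[
\begin{array}{llll}
y^2-x^3-Tx, & -3x^2-T, & 2y & \quad\mbox{if } p\ne2,\\[1mm]
y^2+x^3+Ty, & x^2, & T & \quad\mbox{if } p=2 .
\end{array}
\]
The quotient of ${\bf F}_p[x,y,T]$ by these polynomials has basis $1,x,x^2$ in the first case and $1,x,y,xy$ in the second. By induction on the weight, the same monomials generate ${\cal R}$ as an $\cO(V_0)$-module.

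By the Cayley--Hamilton theorem, the elements $T,\partial_1F^0,\dots,\partial_mF^0$ of ${\cal R}$ are roots of monic polynomials $P_0,P_1,\dots,P_m$ of degree $3$ or $4$. This construction can be carried out once and for all, with the coefficients of $F^0$, $\theta F^0$ and $\partial_iF^0$ regarded as indeterminates. Hence the coefficients of the $P_i$ have degree $O(d)$.

The substitution $T\mapsto g_0^p$ defines a homomorphism ${\cal R}\to\cO(V_0)[x,y]/I$ which sends $\partial_iF^0$ to $g_i^p$. Therefore $P_i(g_i^p)\in J$ for $0\le i\le m$. Now apply (2.2) on every chart, with $\epsilon$ small in terms of the number of charts. $\Box$
\vs

\noindent {\bf 3.\ Mordell--Weil computations and end of the proofs.}
\vs

\noindent All varieties in this section are over $k$, except in (3.5). We use the Lang--N\'eron theorem (\cite{Co}) in the following form. If $A$ is an abelian variety over a finitely generated extension $L$ of $k$, then $A(L)$ is finitely generated modulo torsion. The constant part causes no trouble, since abelian varieties over $k=\overline{\bf F}_q$ have only torsion points.
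\vs

\noindent (3.1) {\bf Proposition:} {\it If $a\in\cE_d$ and $\lambda(a)<d$, then $E_a(K)=0$.}
\vs

\noindent {\it Proof:} Write $E=E_a$ and $W=W_a$, and let $V'\subseteq V$ be the complement of the finite zero set of $J$. The part $W'$ of $W$ over $V'$ is smooth. The map $\pi:W'\to V'$ is flat, with integral geometric fibers. Let $O$ be its section at infinity and put $W^\circ=W'-O$.

Let $P$ be the $\PP^2$-bundle containing $W$, with homogeneous fiber coordinates $(x:y:z)$. We apply (1.1) to the space $\cG$ of sections
\[
b_3\,yz^2+b_4\,xz^2+b_6\,z^3,\qquad b_j\in H^0(V,J^3(jd)).
\]
They lie in $I^3$, since $J\cO_P\subseteq I$. As $3d>3\lambda(a)$, the lemma in (0.3) shows that $P^\circ$ is the total space of $\cO(2d)\oplus\cO(3d)$ over $V'$. It also shows that $\cG$ separates the points of $P^\circ$: the $b_6$ separate the fibers, and the other sections recover $x/z$ and $y/z$. Since $\dim P=m+2\ge4$, we conclude that
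\[
H^2(V',\mu_\ell)=H^2(P^\circ,\mu_\ell)\longrightarrow H^2(W^\circ,\mu_\ell)
\]
is bijective for any prime $\ell\ne p$.

We first show that $E(K)=\ell E(K)$. Let $Q\in E(K)$, and denote also by $Q$ its closure in $W'$. By the above and the Gysin sequence of $O\subset W'$, we have in $H^2(W',\mu_\ell)$
\[
{\rm cl}(Q-O)=\pi^*\alpha+\nu\,{\rm cl}(O),\qquad \alpha\in H^2(V',\mu_\ell),\ \nu\in\Fl .
\]
Taking degrees on a smooth geometric fiber gives $\nu=0$. Now restrict to the origin ${\rm Spec}\,K\to E$. The left hand side becomes zero because $\Pic K=0$, so $\alpha$ vanishes in $H^2(K,\mu_\ell)$. Hence $Q-O$ has class zero in $H^2(E,\mu_\ell)$. By the Kummer sequence it is divisible by $\ell$ in $\Pic E$, and so $Q\in\ell E(K)$.

Next we show that $E(K)$ has no torsion, by the height computation familiar for elliptic surfaces (\cite{Sh}). Suppose that $Q\ne O$ has finite order $\nu$. After removing from $V'$ a closed set of codimension $\ge2$, we may assume that $Q$ is a section. As $W'$ is smooth, $\pi$ is smooth along $Q$. The relative dualizing sheaf is $\pi^*\cO(d)$, so both $Q$ and $O$ have normal bundle $\cO(-d)$. Let $D$ be the effective divisor on $V'$ along which they meet.

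The divisor $\nu(Q-O)$ is principal on the generic fiber, and all fibers are integral. So it is linearly equivalent to the pull-back of a divisor on $V'$. Its restrictions to $Q$ and to $O$ are therefore the same line bundle on $V'$:
\[
\cO(-\nu d)\otimes\cO(-\nu D)\simeq\cO(\nu d)\otimes\cO(\nu D).
\]
This isomorphism extends to $V$, where it contradicts the ampleness of $\cO(1)$.

Thus $E(K)$ is finitely generated, torsion-free and divisible by $\ell$, and so it is zero. $\Box$
\vs

\noindent (3.2) {\bf Lemma:} {\it For all $a\in\cE_d$ one has $\rk E_a(K)=O(d^{N+5})$.}
\vs

\noindent {\it Proof:} Fix a chart $V_0$. Let $W_0$ be the part of $W_a$ over $V_0$ which lies outside the section at infinity and where $\Delta\ne0$. It is smooth of dimension $m+1$. Using the coordinates $t_i$, $1/\beta$, $x$, $y$, $1/\Delta$, it is defined in ${\bf A}^{N+4}$ by a bounded number of equations of degree $O(d)$.

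Katz \cite{Ka2} shows that for a closed subscheme of ${\bf A}^M$ defined by $b$ equations of degree $\le D$, the sum of the $\ell$-adic Betti numbers with compact supports is at most $6\cdot2^b(bD+3)^{M+1}$. By Poincar\'e duality, $b_2(W_0)=O(d^{N+5})$.

Restriction to the generic fiber maps $\Pic W_0$ onto $\Pic(E_a-O)=E_a(K)$. So if $E_a(K)$ has rank $\rho$, then ${\bf Z}^\rho$ is a direct summand of $\Pic W_0$. The Kummer sequence embeds ${\bf Z}_\ell^\rho$ in $H^2(W_0,{\bf Z}_\ell(1))$, whence $\rho\le b_2(W_0)$. $\Box$
\vs

\noindent (3.3) {\it Proof of (0.4):} As a polynomial in $a_{j_0}$, the discriminant has leading term $-64a_4^3$ if $p\ne2$, and $-27a_3^4$ if $p=2$. So it vanishes for a proportion at most $4q^{-d}$ of the values of $a_{j_0}$, and these values can be ignored. Statement i) now follows from (2.4) and (3.1), and statement ii) follows from i) and (3.2). All the estimates are uniform in the coefficients other than $a_{j_0}$ and $a_6$. $\Box$
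\vs

\noindent (3.4) {\it Proof of (0.5):} Choose a prime $\ell$ not dividing $ep$. Apply de Jong's theorem \cite[(4.1)]{dJ} to the normalization of $V$ in $K(A[\ell])$. We obtain a smooth irreducible projective variety $V_1$ and a generically \'etale map $\phi:V_1\to V$, such that the function field $K_1$ of $V_1$ contains $K(A[\ell])$.

Choose a non-zero $h\in H^0(V,\cO(d_0))$, for some $d_0$, with the following two properties. Over $U=\{h\ne0\}$ the map $\phi$ is finite \'etale, and $A$ extends to an abelian scheme over $U$. Replacing $h$ by a power, we may also assume that $\phi^*h$ is locally a multiple of the Jacobian determinant of $\phi$. None of these choices depends on $f$.

By (2.3), almost all $f$ satisfy $3\tau(f)+3d_0<d$. Fix such an $f$ and let $J$ be its Tjurina ideal. By the chain rule and Cramer's rule, the pull-back of $hJ$ is contained in the Tjurina ideal of $\phi^*f$.

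Let $P$ be the $\PP^1$-bundle over $V_1$ which completes the total space of $\phi^*\cO(d)$, with fiber coordinates $(y:z)$. Put $F=y^e-fz^e$. Since $e$ is prime to $p$, the Tjurina ideal $I$ of $F$ contains that of $\phi^*f$, and hence contains $hJ$. Let $\cG$ be the space of sections
\[
h^3\,(b_1\,yz^{e-1}+b_0\,z^e),\qquad b_j\in H^0\bigl(V,J^3((e-j)d-3d_0)\bigr).
\]
These lie in $I^3$. Let $U'$ be the complement in $U$ of the zeros of $J$, and put $U_1=\phi^{-1}(U')$. By the lemma in (0.3), $P^\circ$ is the total space of $\phi^*\cO(d)$ over $U_1$. The map defined by $\cG$ is the finite map to the total space of $\cO(d)$ over $U'$, followed by an injective map. So (1.1) applies, with $\dim P=m+1\ge3$. It shows that the cyclic cover $X^\circ\to U_1$ is smooth and that
\[
H^i(U_1,\Fl)\longrightarrow H^i(X^\circ,\Fl)
\]
is bijective for $i=0,1$.

In particular $X^\circ$ is irreducible. Its function field $L=K_1K_f$ is Galois over $K_1$ with group $\mu_e$, and this group acts trivially on $H^1(X^\circ,\Fl)$. Every point of $A(L)$ extends to a section over the smooth variety $X^\circ$ (\cite[8.4, Corollary 6]{BLR}), and $A[\ell]$ is constant on $U_1$. The Kummer sequence therefore gives a $\mu_e$-equivariant injection
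\[
A(L)/\ell A(L)\hookrightarrow H^1(X^\circ,\Fl)\otimes A[\ell],
\]
with trivial action on the right hand side.

Thus $\mu_e$ acts trivially modulo $\ell$ on the lattice $A(L)/{\rm torsion}$. Since $\ell$ does not divide $e$, it acts trivially on the lattice itself. Now $\mu_e$ is also the Galois group of $K_f/K$, so $A(K_f)\otimes{\bf Q}=A(K)\otimes{\bf Q}$. For $e=2$, the rank over $K$ of the twist of $A$ by $f$ is $\rk A(K_f)-\rk A(K)$, which is zero. $\Box$
\vs

\noindent (3.5) {\it Proof of (0.6):} Let $I$ be the Tjurina ideal of $f$, with zero set $\Sigma$. Let $\cG$ be spanned by the products of the sections of $I^3(d-d_0)$ with the forms of degree $d_0$ which cut out $Y-U$. If $3\tau(f)+d_0<d$, the lemma in (0.3) shows that $\cG$ has base locus $\Sigma\cup(Y-U)$ and is injective elsewhere.

By (1.1), the relative cohomology of the pair $(U-\Sigma,\,U\cap X^{\rm reg})$ with coefficients in $\Fl$ vanishes in degrees $<n$. By induction on $\nu$ the same holds for ${\bf Z}/\ell^\nu$, and in the limit it holds for ${\bf Z}_\ell$ and ${\bf Q}_\ell$. Since $\Sigma$ is finite, $H^i(U,\Lambda)=H^i(U-\Sigma,\Lambda)$ for $i\le2n-2$. This proves i).

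Now take $U=Y=\PP^n$ and $d_0=0$, and assume $\tau(f)<d/3$. For $n\le i\le2n-2$ we have $H^i(X,{\bf Q}_\ell)=H^i_c(X^{\rm reg},{\bf Q}_\ell)$, because $i\ge2$ and $\Sigma$ is finite. By Poincar\'e duality and i),
\[
b_i(X)=b_{2n-2-i}(X^{\rm reg})=b_{2n-2-i}(\PP^n)=b_i(\PP^n).
\]
So $X$ has no defect, which proves ii). Finally, iii) follows from ii) and from (2.3) with $\epsilon=1/4$. $\Box$

\end{document}
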